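\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Admissibility along translated components]
{A short proof of admissibility along translated components}
\author{Claude}
\date{Autonomous unpublished manuscript}


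\subjclass[2020]{Primary 14F35, 14C21; Secondary 14C30, 32S22, 55N25.}

\keywords{rank one local system, characteristic variety, pencil, cocycle, logarithmic form}

\begin{abstract}
Let $W$ be a positive dimensional translated component of the first characteristic variety of a smooth quasi-projective variety $M$. Dimca showed that, for all but finitely many $\LL\in W$, the dimension of $H^1(M,\LL)$ is computed by the cohomology algebra of a certain Zariski open subset $M_0$, provided that $M$ and $M_0$ are 1-formal. We give a short direct proof which needs no formality assumption, see Theorem \ref{main}. It rests on a determinant argument for cocycles and on a comparison of Hodge types in one cup product. We also show that the cohomology class in the theorem must be taken on $M_0$, and not on $M$ as in the original statement, see Remark \ref{correction}.
\end{abstract}

\maketitle

\section{Introduction}

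Let $M$ be a smooth irreducible quasi-projective complex variety. Following Dimca \cite{D1}, a rank one local system $\LL$ on $M$ is called \emph{1-admissible} if $\LL=\exp(\al)$ for some $\al\in H^1(M,\C)$ with
$$\dim H^1(M,\LL)=\dim H^1(H^*(M,\C),\al\wedge).$$
When $M$ is 1-formal, this property fails at a general point of a positive dimensional translated component $W$ of the characteristic variety $\V_1(M)$. The main result of \cite{D1}, Theorem 4.3, recovers it after deleting finitely many fibers of the pencil attached to $W$. On the remaining open set $M_0$, the component $W$ lies in a non-translated component of $\V_1(M_0)$. If $M$ and $M_0$ are 1-formal, then $H^*(M_0,\C)$ computes $\dim H^1(M,\LL)$ for all but finitely many $\LL\in W$.

The proof in \cite{D1} uses the results of \cite{D2} on direct images of local systems, Proposition V.1.7 of Arapura \cite{A}, and the Tangent Cone Theorem and the description of resonance varieties due to Dimca, Papadima and Suciu \cite{DPS}. We prove the theorem without any of these and without the formality assumptions, see Theorem \ref{main}. Besides the basic topology of a map onto a curve, we only need the mixed Hodge structure on $H^1$ and $H^2$ with constant coefficients.

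There are two points. First, the generic fiber has a finitely generated fundamental group, so one determinant detects when cocycles can be made to vanish on it, see Lemma \ref{group}. This gives both the component of $\V_1(M_0)$ and the finiteness of the exceptional set. Second, a local system in a translated component has non-trivial monodromy around a puncture of the new base curve, so its logarithm has a non-zero residue. For such a class the kernel of the cup product can be found directly, see Proposition \ref{hodge}. This replaces formality.

One correction is necessary. In the statement of \cite{D1}, Theorem 4.3, the class used on $M_0$ is the restriction of a class on $M$. The proof given there only produces a class on $M_0$, and this is the form we prove. Remark \ref{correction} shows that the statement with a class on $M$ is false for every component satisfying its hypotheses.

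Several ingredients have predecessors. Descending characters and affine representations to the base of a pencil is the orbifold method of Beauville \cite{Be}, Delzant \cite{Dz} and Artal Bartolo, Cogolludo-Agust\'{\i}n and Matei \cite{ACM}. In particular, Section 2 of \cite{ACM} identifies the twisted cohomology of an orbicurve with that of a punctured curve, as we do implicitly in proving Theorem \ref{main}(iii). The statements of Proposition \ref{component} and Lemma \ref{support} are known from \cite{A} and \cite{D2}, and are reproved here. Lemma \ref{group} is an application of Fox calculus \cite{Fo}. The pointwise argument in Proposition \ref{hodge} is the easy step of the logarithmic Castelnuovo--de Franchis theorem \cite{Ba}, and Hodge types are used to study resonance in \cite{DPS} and \cite{D3}. We have not found Proposition \ref{hodge} itself, or Theorem \ref{main} without formality, in the literature.

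\section{Local systems, cocycles and pencils}

For a finitely generated group $G$ set $\T(G)=\Hom(G,\C^*)$. Write $\T(M)=\T(\pi_1(M))$, and identify a character $\xi\in\T(M)$ with its local system $\LL_\xi$. The first characteristic variety is the Zariski closed set
$$\V_1(M)=\{\xi\in\T(M)\mid H^1(M,\LL_\xi)\ne0\}.$$
An irreducible component of $\V_1(M)$ is \emph{translated} if it does not contain $1$. For $\al\in H^1(M,\C)=\Hom(\pi_1(M),\C)$, the character $\exp(\al)$ is $x\mapsto e^{\al(x)}$.

We compute $H^1(M,\LL_\xi)=H^1(\pi_1(M),\C_\xi)$ with cocycles, that is, with maps $c$ such that
\begin{equation}\label{cocycle}
c(xy)=c(x)+\xi(x)c(y).
\end{equation}
The coboundaries are the multiples of $x\mapsto\xi(x)-1$. Equation \eqref{cocycle} says that sending $x$ to the map $z\mapsto\xi(x)z+c(x)$ defines a homomorphism to the affine group $\Aff(\C)$. A surjection of groups induces a closed embedding of character groups and an injection on twisted $H^1$.

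If $S$ is a smooth affine curve, then $\pi_1(S)$ is free of rank $b=b_1(S)$. Hence $\T(S)=\exp H^1(S,\C)\simeq(\C^*)^b$, and
\begin{equation}\label{curve}
\dim H^1(S,\LL_\eta)=b-1=-\chi(S)\quad\text{for all }\eta\ne1.
\end{equation}

\begin{lem}\label{group}
Let $K$ be a finitely generated normal subgroup of a finitely generated group $G$. There is a Zariski open set $\Omega\subset\T(G)$, containing all but finitely many of the characters trivial on $K$, such that for $\xi\in\Omega$:

\noindent (i) every class in $H^1(G,\C_\xi)$ is represented by a cocycle vanishing on $K$;

\noindent (ii) if $\xi$ is non-trivial on $K$, then $H^1(G,\C_\xi)=0$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_n$ generate $G$ and $k_1,\dots,k_r$ generate $K$. Write each $g_jk_ig_j^{-1}$ as a word in $k_1,\dots,k_r$. Expanding by \eqref{cocycle}, we get for every cocycle $c$
$$c(g_jk_ig_j^{-1})=\sum_l A_j(\xi)_{il}\,c(k_l),$$
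where the entries of the $r\times r$ matrix $A_j(\xi)$ are Laurent polynomials in $\xi(k_1),\dots,\xi(k_r)$. Let $\Omega$ be the set of $\xi$ such that
\begin{equation}\label{det}
(\xi(g_j)-1)\det\bigl(\xi(g_j)I-A_j(\xi)\bigr)\ne0
\end{equation}
for at least one $j$. If $\xi\notin\Omega$ is trivial on $K$, then each $\xi(g_j)$ is $1$ or an eigenvalue of the fixed matrix $A_j(1)$. There are finitely many such $\xi$.

Now suppose that \eqref{det} holds for $j$, and let $c$ be a cocycle. Since $\xi(g_j)\ne1$, we can subtract a coboundary to get $c(g_j)=0$. By \eqref{cocycle},
\begin{equation}\label{conj}
c(xkx^{-1})=\xi(x)c(k)+(1-\xi(k))c(x)\qquad(x\in G,\ k\in K).
\end{equation}
Taking $x=g_j$, we see that the vector $v=(c(k_i))_i$ satisfies $A_j(\xi)v=\xi(g_j)v$. So $v=0$, which proves (i). Then \eqref{conj} reduces to $(1-\xi(k))c(x)=0$ for all $x$ and $k$, which proves (ii).
\end{proof}

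A \emph{pencil} is a surjective morphism $f:M\to S$ onto a smooth curve, with connected generic fiber. By generic smoothness and \cite{V}, Corollaire 5.1, there is a cofinite subset $U\subset S$ over which $f$ is a submersion and a topologically locally trivial fibration. Fix such a $U$, put $N=f^{-1}(U)$, and let $F$ be a fiber over $U$. For $s\in S\setminus U$, let $\gamma_s\in\pi_1(U)$ be a small loop around $s$, joined to the base point. We use three standard facts.

\medskip

\noindent (P1) The sequence $\pi_1(F)\to\pi_1(N)\to\pi_1(U)\to1$ is exact.

\noindent (P2) If a closed hypersurface is removed from a connected complex manifold, the inclusion is surjective on $\pi_1$. The kernel is normally generated by the meridians $\mu_D$ of the irreducible components $D$ of the hypersurface.

\noindent (P3) If $D$ is a component of $f^{-1}(s)$ of multiplicity $m\ge1$, then $f_*\mu_D$ is conjugate to $\gamma_s^m$. Indeed, $f$ is given in local coordinates by $z_1^m$ at a general point of $D$.

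\medskip

Let $K$ be the image of $\pi_1(F)$ in $\pi_1(M)$. It is finitely generated, since $F$ is an algebraic variety. By (P1) and (P2), $K$ is normal and $f_*:\pi_1(M)\to\pi_1(S)$ is onto.

\begin{lem}\label{descent}
Let $\varphi$ be a homomorphism from $\pi_1(M)$ to any group, trivial on $K$. There is a unique homomorphism $\varphi_U$ on $\pi_1(U)$ which pulls back to the same homomorphism on $\pi_1(N)$ as $\varphi$. The elements $\varphi_U(\gamma_s)$, $s\in S\setminus U$, have finite order. If they are all trivial, then $\varphi$ factors through $f_*:\pi_1(M)\to\pi_1(S)$.
\end{lem}

\begin{proof}
The first claim is (P1). The fiber $f^{-1}(s)$ is non-empty, and a meridian of any of its components is trivial in $\pi_1(M)$. Hence $\varphi_U(\gamma_s)^m=1$ by (P3). If all $\varphi_U(\gamma_s)$ are trivial, then $\varphi_U$ comes from a homomorphism $\psi$ on $\pi_1(S)$. We have $\varphi=\psi\circ f_*$ because $\pi_1(N)\to\pi_1(M)$ is onto.
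\end{proof}

\begin{cor}\label{pullback}
Let $\eta\in\T(S)$. A cocycle for $f^*\eta$ which vanishes on $K$ is the pull-back of a cocycle for $\eta$. In particular, $f^*H^1(S,\C)$ is the kernel of the restriction $H^1(M,\C)\to H^1(F,\C)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{descent} to the associated $\varphi:\pi_1(M)\to\Aff(\C)$. The map $\varphi_U(\gamma_s)$ has linear part $\eta(\gamma_s)=1$. So it is a translation of finite order, hence the identity. For the last claim take $\eta=1$.
\end{proof}

\begin{rk}\label{arapura}
Every positive dimensional irreducible component of $\V_1(M)$ has the form
\begin{equation}\label{W}
W=\rho\cdot f^*\T(S),
\end{equation}
where $f:M\to S$ is a pencil and $\rho$ is a torsion character trivial on $K$. This is Arapura's theorem \cite{A}, see also \cite{D2}, Theorem 3.6, and \cite{ACM}. As in \cite{D1}, the pair $(f,\rho)$ is part of the data of the main theorem. We make no other use of Arapura's theorem.
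\end{rk}

\section{Non-translated components over an affine curve}

In this section $f:M\to S$ is a pencil and the curve $S$ is affine.

\begin{prop}\label{component}
Suppose that $b_1(S)\ge2$. Then $f^*\T(S)$ is an irreducible component of $\V_1(M)$. The map $f^*:H^1(S,\LL_\eta)\to H^1(M,\LL_{f^*\eta})$ is an isomorphism for all but finitely many $\eta\in\T(S)$.
\end{prop}

\begin{proof}
Take $\Omega$ from Lemma \ref{group} for $K\subset\pi_1(M)$. The map $f^*$ is always injective. It is surjective when $f^*\eta\in\Omega$, by Lemma \ref{group}(i) and Corollary \ref{pullback}. This proves the second claim.

By \eqref{curve}, the torus $f^*\T(S)$ lies in some irreducible component $Z$ of $\V_1(M)$. The open set $Z\cap\Omega$ is non-empty, hence dense in $Z$. By Lemma \ref{group}(ii) its characters are trivial on $K$, so all characters in $Z$ are. For $s\in S\setminus U$, the continuous function $\xi\mapsto\xi_U(\gamma_s)$ on the connected set $Z$ takes only roots of unity as values, by Lemma \ref{descent}. It is therefore constant, and it equals $1$ because $1\in Z$. Lemma \ref{descent} now gives $Z\subset f^*\T(S)$.
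\end{proof}

We turn to cup products. Let $X$ be smooth and quasi-projective, with a smooth compactification $\overline X$ whose boundary is a normal crossing divisor. Let $\sF$ and $\sW$ be the Hodge and weight filtrations on $H^k(X,\C)$. The classes \emph{of type} $(p,q)$ are those in $H^{p,q}=\sF^p\cap\overline{\sF^q}\cap\sW_{p+q}$. We need the following parts of Deligne's theory, see \cite{De}, Section 3.2, and \cite{PS}, Chapters 4 and 5.

\medskip

\noindent (H1) Pull-backs by morphisms preserve types, and the cup product adds them. The sum of the subspaces $H^{p,q}$ is direct, since each embeds in the $(p,q)$ summand of $\mathrm{Gr}^{\sW}_{p+q}$.

\noindent (H2) $H^1(X,\C)=H^{1,0}\oplus H^{0,1}\oplus H^{1,1}$, and $H^{1,0}\oplus H^{0,1}$ is the image of $H^1(\overline X,\C)$.

\noindent (H3) Global logarithmic $k$-forms on $\overline X$ are closed, and taking classes identifies them with $\sF^kH^k(X,\C)$, compatibly with pull-backs. In particular, such a form vanishes if its class does.

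\begin{prop}\label{hodge}
Let $\omega\in H^1(S,\C)$ be non-zero on a small loop around some puncture of $S$. Set $\al=f^*\omega$ and $E=f^*H^1(S,\C)$. Then
$$\{\be\in H^1(M,\C)\mid\al\wedge\be=0\}=E.$$
Consequently $\dim H^1(H^*(M,\C),\al\wedge)=\dim E/\C\al=-\chi(S)$.
\end{prop}

\begin{proof}
Since $H^2(S,\C)=0$, we have $E\wedge E=0$. This gives one inclusion. For the other, we first show:

\medskip

\noindent $(*)$ \emph{If $0\ne\theta\in H^{1,1}(S)$, $\sigma\in\sF^1H^1(M,\C)$ and $f^*\theta\wedge\sigma=0$, then $\sigma\in E$.}

\medskip

View $\theta$ and $\sigma$ as logarithmic forms. By (H3), $f^*\theta\wedge\sigma$ vanishes as a form. Take for $F$ the fiber over a point of $U$ at which $\theta\ne0$. At each point of $F$ the covector $f^*\theta$ is non-zero, so $\sigma$ is a multiple of it. Hence $\sigma|_F=0$, and $\sigma\in E$ by Corollary \ref{pullback}.

Now let $\al\wedge\be=0$, and decompose $\omega$, $\al$ and $\be$ by (H2). The three components of $\al$ lie in $E$, and $\al^{1,1}=f^*\omega^{1,1}$. Moreover $\omega^{1,1}\ne0$, because classes coming from $\overline S$ vanish on loops around punctures. The parts of $\al\wedge\be$ of types $(2,2)$, $(2,1)$ and $(1,2)$ give
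\begin{align*}
\al^{1,1}\wedge\be^{1,1}&=0,\\
\al^{1,1}\wedge\be^{1,0}+\al^{1,0}\wedge\be^{1,1}&=0,\\
\al^{1,1}\wedge\be^{0,1}+\al^{0,1}\wedge\be^{1,1}&=0.
\end{align*}
The first equation and $(*)$ give $\be^{1,1}\in E$. Since $E\wedge E=0$, the terms containing $\be^{1,1}$ drop out of the other two equations. Apply $(*)$ to the second equation, and to the complex conjugate of the third with $\theta=\overline{\omega^{1,1}}$. We get $\be^{1,0}\in E$ and $\overline{\be^{0,1}}\in E$. As $E$ is stable under conjugation, $\be\in E$.
\end{proof}

\section{Translated components and the main theorem}

Let $W=\rho\cdot f^*\T(S)$ be a positive dimensional translated component of $\V_1(M)$, as in \eqref{W}. The curve $S$ may now be compact. Put $\F=R^0f_*\LL_\rho$. Its singular support $\Sigma(\F)$ is the smallest finite subset of $S$ outside which $\F$ is a local system.

\begin{lem}\label{support}
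We have $\Sigma(\F)=\{s\in S\setminus U\mid\rho_U(\gamma_s)\ne1\}$, and this set is non-empty.
\end{lem}

\begin{proof}
Since $\LL_\rho$ is trivial on $F$, the sheaf $\F|_U$ is a local system of rank one. Let $\Delta$ be a small disc centered at $s\in S\setminus U$. The open set $f^{-1}(\Delta\setminus\{s\})$ is connected and dense in $f^{-1}(\Delta)$, and its fundamental group is generated by $\pi_1(F)$ and a lift of $\gamma_s$. By (P2), $\LL_\rho$ is trivial on $f^{-1}(\Delta)$ exactly when $\rho_U(\gamma_s)=1$. In that case $\F|_\Delta$ is constant, since every disc in $\Delta$ has a non-empty connected preimage. Otherwise $\F_s=0$, and $s\in\Sigma(\F)$.

If the set were empty, Lemma \ref{descent} would give $\rho\in f^*\T(S)$, and so $1\in W$.
\end{proof}

Set $S_0=S\setminus\Sigma(\F)$ and $M_0=f^{-1}(S_0)$. The curve $S_0$ is affine and contains $U$, and $f$ restricts to a pencil $f_0:M_0\to S_0$. The inclusion $\iota:M_0\to M$ is surjective on $\pi_1$, so it embeds $\T(M)$ in $\T(M_0)$.

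\begin{thm}\label{main}
Let $M$ be a smooth irreducible quasi-projective complex variety, and let $W=\rho\cdot f^*\T(S)$ be a translated irreducible component of $\V_1(M)$ with $\dim W>0$. With the notation above, the following hold.

\noindent (i) $W_0=f_0^*\T(S_0)$ is a non-translated irreducible component of $\V_1(M_0)$, and $W\subset W_0$.

\noindent (ii) For every $\LL\in W$ there is a class $\al_0\in f_0^*H^1(S_0,\C)$ with $\exp(\al_0)=\LL|_{M_0}$. Every such class satisfies
$$\dim H^1(H^*(M_0,\C),\al_0\wedge)=-\chi(S_0).$$

\noindent (iii) For all but finitely many $\LL\in W$, and for $\al_0$ as in (ii),
$$\dim H^1(M,\LL)=\dim H^1(M_0,\LL|_{M_0})=\dim H^1(H^*(M_0,\C),\al_0\wedge).$$
\end{thm}

\begin{proof}
(i) A character $\xi\in W$ is trivial on $K$, and $\xi_U(\gamma_s)=\rho_U(\gamma_s)$ for all $s\in S\setminus U$. By Lemma \ref{support}, and Lemma \ref{descent} applied to $f_0$, there is a unique $\eta\in\T(S_0)$ with $\iota^*\xi=f_0^*\eta$, and
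\begin{equation}\label{monodromy}
\eta(\gamma_s)\ne1\quad\text{for all }s\in\Sigma(\F).
\end{equation}
Thus $W$ is a closed subset of the torus $W_0$, and it is a proper subset because $1\notin W$. Hence $b_1(S_0)=\dim W_0>\dim W\ge1$, and Proposition \ref{component} applies to $f_0$.

(ii) Let $\LL=\LL_\xi$, with $\eta$ as above. The classes in question are the $f_0^*\omega$ with $\exp(\omega)=\eta$. Such $\omega$ exist because $S_0$ is affine. By \eqref{monodromy}, $\omega(\gamma_s)\ne0$ at the punctures $s\in\Sigma(\F)$, so Proposition \ref{hodge} applies to $f_0$ and $\omega$.

(iii) We claim that, for every $\xi\in W$,
\begin{equation}\label{sandwich}
f_0^*H^1(S_0,\LL_\eta)\ \subset\ \iota^*H^1(M,\LL_\xi)\ \subset\ H^1(M_0,\LL_\xi|_{M_0}).
\end{equation}
Let $\psi:\pi_1(S_0)\to\Aff(\C)$ be given by a cocycle for $\eta$. Let $D$ be a component, of multiplicity $m$, of the fiber over a point $s\in\Sigma(\F)$. The affine map $\psi(\gamma_s)$ has linear part $\lambda=\eta(\gamma_s)\ne1$, so it is conjugate to $z\mapsto\lambda z$. By (P3) we have $\lambda^m=\xi(\mu_D)=1$, since $\mu_D$ is trivial in $\pi_1(M)$. Hence $\psi(\gamma_s)^m=1$, that is, $\psi\circ f_{0*}$ kills $\mu_D$. By (P2), $\psi\circ f_{0*}$ factors through $\pi_1(M)$. This proves \eqref{sandwich}.

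By Proposition \ref{component}, the outer terms of \eqref{sandwich} coincide for all but finitely many $\xi\in W$. Since $f_0^*$ and $\iota^*$ are injective, both twisted cohomology groups in (iii) then have dimension $-\chi(S_0)$, by \eqref{curve}. Together with (ii), this completes the proof.
\end{proof}

\begin{rk}\label{correction}
Theorem 4.3 of \cite{D1} is stated with $\al_0=\iota^*\al$, where $\al\in H^1(M,\C)$ and $\exp(\al)=\LL$. This cannot be achieved. Assume, as in \cite{D1}, that $M_0$ is 1-formal. We show that for all but finitely many $\LL\in W$, every such $\al$ has
$$H^1(H^*(M_0,\C),\iota^*\al\wedge)=0,$$
although $H^1(M,\LL)\ne0$.

Here, and only here, we use the Tangent Cone Theorem (\cite{DPS}, Theorem A). It says that, for 1-formal $M_0$, the map $\exp$ identifies the germ at $0$ of the cone $\{a\mid H^1(H^*(M_0,\C),a\wedge)\ne0\}$ with the germ at $1$ of $\V_1(M_0)$. Take $\Omega\subset\T(M_0)$ from Lemma \ref{group} for the pencil $f_0$. Suppose that $\LL\in W\cap\Omega$ and that $\iota^*\al$ lies in the cone. Then $\exp(t\iota^*\al)\in\V_1(M_0)$ for small $t$, hence for all $t\in\C$ by analytic continuation. For $t$ near $1$ this character lies in $\Omega$, so it is trivial on $\pi_1(F)$ by Lemma \ref{group}(ii). Thus $\al|_F=0$, and $\al\in f^*H^1(S,\C)$ by Corollary \ref{pullback}. Then $\LL\in f^*\T(S)$, which contradicts $1\notin W$.

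The original wording is correct if $\al$ is understood as a closed rational 1-form on $M$ with poles along $M\setminus M_0$. Indeed, $\omega$ is represented by an algebraic 1-form on the affine curve $S_0$, and one can take its pull-back.
\end{rk}

\begin{ex}
Let $M\subset\C^2$ be the complement of the lines
$$xy(x-1)(y-1)(x-y)(x-y-1)(x-y+1)=0.$$
This is the deleted $B_3$-arrangement, for which Suciu \cite{S} found a one dimensional translated component $W$. By \cite{D2}, Section 3, the pencil $f:M\to\C^*$ is
$$f=\frac{x(y-1)(x-y-1)^2}{(x-1)y(x-y+1)^2},\quad\text{so that}\quad f-1=-\frac{(x-y)(x+y-1)^2}{(x-1)y(x-y+1)^2}.$$
The fiber over $1$ is the double line $x+y=1$, and $M_0$ is obtained by deleting it, see \cite{D1}, Example 4.6. Hence $S_0=\C\setminus\{0,1\}$ and $\rho_U(\gamma_1)=-1$. The classes in Theorem \ref{main}(ii) are
$$\al_0=a\,\frac{df}{f}+\Bigl(n+\frac12\Bigr)\frac{df}{f-1},\qquad a\in\C,\ n\in\Z,$$
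and the common dimension in (iii) is $1$. The residue of $\al_0$ along the deleted line is the odd integer $2n+1$. So $\exp(\al_0)$ extends to $M$, while $\al_0$ never does. Both $M$ and $M_0$ are 1-formal, being arrangement complements, so Remark \ref{correction} applies to this component.
\end{ex}

\end{document}
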